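# Sharp averaging for the two-dimensional dispersion-managed NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic NLS on $\mathbb R^2$ with dispersion coefficient $\gamma(t/\varepsilon)$, where $\gamma$ is periodic. For positive mean we prove global-in-time averaging for all $L^2$ data, with $\gamma$ allowed to change sign, and we determine the error up to constants for each datum. We characterize the maps for which this estimate holds. At higher regularity we treat every integrable map of positive mean. For zero mean and bounded or exponentially integrable data, we prove that nonlinear averaging is equivalent to linear averaging. It follows that averaging holds for all data in $H^1$, and that it holds for all data in $H^s\cap L^\infty$ if and only if $s\ge 1/3$.

## 1. Introduction

Let $\gamma$ be real, $1$-periodic and locally integrable, with mean $\bar\gamma=\int_0^1\gamma$. Put $F(z)=|z|^2z$. On $\mathbb R\times\mathbb R^2$ we compare the solutions of

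$$i\partial_tu^\varepsilon+\gamma(t/\varepsilon)\Delta u^\varepsilon=F(u^\varepsilon),\qquad u^\varepsilon(0)=\varphi,\tag{1}$$

$$i\partial_tu+\bar\gamma\Delta u=F(u),\qquad u(0)=\varphi,\tag{2}$$

in the space $S(I)=(L^\infty_tL^2_x\cap L^4_{t,x})(I\times\mathbb R^2)$. We write

$$U(\tau)=e^{i\tau\Delta},\qquad \Gamma(t)=\int_0^t\gamma,\qquad \Gamma_\varepsilon(t)=\varepsilon\Gamma(t/\varepsilon),\qquad \Gamma_0(t)=\bar\gamma t.$$

The function $D=\Gamma-\Gamma_0$ is periodic, and we set $B=\|D\|_\infty$.

### Previous results

Call $\gamma$ *admissible* if $\gamma,1/\gamma\in L^\infty$ and $\gamma$ has finitely many discontinuities per period. To my knowledge, the best previous averaging results for (1) are the following.

- Antonelli, Saut and Sparber [1] treat two-step maps of any mean, data in $H^2$, and finite time intervals. Their method needs $H^\sigma\subset L^\infty$, hence $\sigma>1$. They also show that solutions of (1) can blow up when $\gamma$ changes sign.
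- Campos, Murphy and Van Hoose [3] prove convergence in $S(\mathbb R)$ for admissible $\gamma$ in two cases. The first is $\bar\gamma>0$ and $\varphi\in H^s$, $s>0$, with rate $\varepsilon^{c}$ for some small $c(s)>0$. The second is $\gamma>0$ everywhere and $\varphi\in L^2$, with no rate. They obtain no improvement on [1] for $\bar\gamma=0$, and remark that this case seems difficult to treat without bounded solutions.

Murphy [9] later adapted the subcritical argument of [3] to soliton data in three dimensions. Strichartz estimates for admissible maps are proved in [10, 11].

### New results

Define the occupation measure $\mu(E)=|\{t\in[0,1]:\Gamma(t)\in E\}|$. For $0\le s<1$ consider the condition

$$\mu(E)\le C|E|^{1-s}\quad\text{for all Borel sets }E\subset\mathbb R.\tag{H$_s$}$$

For $1<s\le2$, (H$_s$) denotes the empty condition.

Suppose $[0,1]$ is a finite union of intervals on each of which $\gamma$ has one sign. A change of variables then gives
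$$\mu(E)\le|\{t\in[0,1]:|\gamma(t)|\le\lambda\}|+C|E|/\lambda\qquad(\lambda>0).$$
Thus **every admissible map satisfies (H$_0$)**. Taking $\lambda=|E|^{k/(k+1)}$ shows that a smooth map whose zeros have order at most $k$ satisfies (H$_{k/(k+1)}$). For example, $a+b\sin(2\pi t+\theta)$ with $|b|>|a|$ satisfies (H$_{1/2}$).

Solutions are understood through Duhamel's formula. Locally in time they belong to $C_tL^2\cap L^4_{t,x}$ if $s=0$, and to $C_tH^s\cap L^2_tL^\infty_x$ if $s>0$. They are unique, by Lemma 5 below in the first case and by Gronwall's inequality in $L^2$ in the second.

For $\varphi\in H^s$ put
$$\omega_s(\varphi,\varepsilon)=\big\|\min\{|\sqrt\varepsilon\,\xi|^2,|\sqrt\varepsilon\,\xi|^s\}\,\hat\varphi(\xi)\big\|_{L^2}.$$
By dominated convergence this tends to $0$ with $\varepsilon$, also when $s=0$.

**Theorem 1 (nonzero mean).** *Let $\bar\gamma>0$, let $s\in[0,1)\cup(1,2]$, and assume (H$_s$). For each $M$ there are $\delta,C>0$, depending only on $M,\gamma,s$, with the following property. If $\varphi\in H^s$, $\|\varphi\|_2\le M$ and $\omega_s(\varphi,\varepsilon)\le\delta$, then $u^\varepsilon$ is global, it scatters in $H^s$, and*

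$$\|\langle\sqrt\varepsilon\nabla\rangle^s(u^\varepsilon-u)\|_{L^\infty_tL^2_x(\mathbb R\times\mathbb R^2)}+\|u^\varepsilon-u\|_{L^4(\mathbb R\times\mathbb R^2)}\le C\,\omega_s(\varphi,\varepsilon).\tag{3}$$

*If $\gamma$ is not a.e. constant, then also*

$$\sup_{0\le t\le\varepsilon}\|\langle\sqrt\varepsilon\nabla\rangle^s(u^\varepsilon-u)(t)\|_2\ge C^{-1}\omega_s(\varphi,\varepsilon).\tag{4}$$

*The same holds for $\bar\gamma<0$ if $M^2<|\bar\gamma|\,\|Q\|_2^2$, where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$.*

In particular, for every nonconstant admissible map of positive mean, every $\varphi\in L^2$ and all small $\varepsilon$,

$$\|u^\varepsilon-u\|_{S(\mathbb R)}\asymp\big\|\min\{1,\varepsilon|\xi|^2\}\hat\varphi\big\|_{L^2}.$$

This contains both cases of [3] and identifies the convergence rates. For $0<\sigma<2$ the error is $O(\varepsilon^{\sigma/2})$ exactly when $\varphi\in B^\sigma_{2,\infty}$. It is $O(\varepsilon)$ exactly when $\varphi\in H^2$, and it is $o(\varepsilon)$ only when $\varphi=0$.

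Theorem 1 also gives global averaging for maps of positive mean that are excluded in [1, 3]. It covers sign-changing sinusoidal maps with $H^{1/2}$ data, and arbitrary integrable maps with $H^s$ data, $s>1$.

**Proposition 2 (optimality).** *Let $\bar\gamma\ne0$.*

1. *If (3) holds with $s=0$ for some $M,\delta,C>0$ and all Schwartz data satisfying the size conditions of Theorem 1, then (H$_0$) holds.*
2. *If $|\gamma(t)|\lesssim|t|^k$ near $0$ and $0<s<k/(k+1)$, then (3) fails for every choice of $M,\delta,C>0$.*

When $\bar\gamma=0$, the solution of (2) is $u=\varphi e^{-it|\varphi|^2}$. Let $\exp L^2$ be the set of $\varphi$ such that $\int(e^{\alpha|\varphi|^2}-1)\,dx<\infty$ for some $\alpha>0$. This set contains $L^2\cap L^\infty$ and, by Trudinger's inequality, $H^1$. It is contained in $L^p$ for $2\le p<\infty$.

**Theorem 3 (zero mean).** *Let $\bar\gamma=0$, assume (H$_0$), and let $\varphi\in\exp L^2$. The following are equivalent.*

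- **(a)** *$\varepsilon^{-1}\int_0^\varepsilon\|U(\Gamma_\varepsilon(t))\varphi-\varphi\|_4^4\,dt\to0$ as $\varepsilon\to0$.*
- **(b)** *For every $T>0$, $u^\varepsilon$ exists on $[-T,T]$ for small $\varepsilon$, and $u^\varepsilon\to u$ in $S([-T,T])$.*
- **(c)** *For some $T>0$, $u^\varepsilon$ exists on $[0,T]$ for small $\varepsilon$, and $u^\varepsilon\to u$ in $L^4([0,T]\times\mathbb R^2)$.*

**Theorem 4 (the threshold $1/3$).** *Let $\bar\gamma=0$ and assume (H$_0$). Then (b) holds for every $\varphi\in H^{1/3}\cap L^\infty$. It also holds for every $\varphi\in H^s\cap\exp L^2$ with $s>1/3$, in particular for every $\varphi\in H^1$. If $0\le s<1/3$, then (c) fails for a residual set of $\varphi\in H^s\cap C_0(\mathbb R^2)$.*

So zero-mean averaging holds for unbounded $H^1$ data, and for discontinuous data such as the indicator function of a disc. I do not settle the zero-mean problem outside $\exp L^2$, nor convergence in $L^\infty_tL^2_x$ alone when (a) fails.

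### Tools and credit

We use standard harmonic analysis, the usual Strichartz estimates, and Dodson's theorems [6, 7]. The latter state that, under the mass conditions of Theorem 1, solutions of (2) are global with $\|u\|_{L^4_{t,x}}\le C(M,\bar\gamma)$. By the usual persistence of regularity,

$$\||\nabla|^ku\|_{L^{q}_tL^{r}_x}\lesssim_{M,k,q}\|\varphi\|_{\dot H^k}\qquad\big(k\ge0,\ \ \tfrac1q+\tfrac1r=\tfrac12,\ \ 2<q\le\infty\big).\tag{5}$$

Occupation measures are used for modulated dispersion in [4, 12], and I claim no novelty for the local linear estimates. Proposition 2(2) uses the small-dispersion method of [5]. The proof of Theorem 3 combines three known ideas:

- approximate conservation of an averaged Hamiltonian by a near-identity map (see [2]), here the Gabitov–Turitsyn Hamiltonian [8];
- the relative energy method (see [14]);
- a truncation in the manner of Yudovich [15].

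The spatial localization in Section 6 follows Rogers [13].

## 2. Linear estimates

**Lemma 5.** *Let $I\ni0$ be an interval. Let $a,b:I\to\mathbb R$ satisfy $|a^{-1}(E)|,|b^{-1}(E)|\le\Lambda|E|$ for all Borel $E$. Then, with constants depending only on $\Lambda$,*

$$\|U(a(t))f\|_{S(I)}\lesssim\|f\|_2,\qquad \Big\|\int_0^tU(a(t)-b(t'))G(t')\,dt'\Big\|_{S(I)}\lesssim\|G\|_{L^{4/3}_{t,x}+L^1_tL^2_x}.$$

*Proof.* We have $\|h\circ a\|_{L^4(I)}\lesssim\|h\|_{L^4(\mathbb R)}$, so the first bound follows from the usual Strichartz estimate. Minkowski's inequality then handles $G\in L^1_tL^2_x$, and duality gives the $L^{4/3}\to L^\infty_tL^2_x$ bound.

Also by duality, the image of $g(t)\,dt$ under $a$ or $b$ has a density of $L^{4/3}$ norm $\lesssim\|g\|_{4/3}$. The Hardy–Littlewood–Sobolev (HLS) inequality therefore gives
$$\iint|a(t)-b(t')|^{-1/2}|g(t)h(t')|\,dt\,dt'\lesssim\|g\|_{4/3}\|h\|_{4/3}.$$
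Since $\|U(\tau)\|_{L^{4/3}\to L^4}\lesssim|\tau|^{-1/2}$, this proves the remaining bound. ∎

In the rest of this section and in Section 3, $\bar\gamma\neq0$ and (H$_s$) holds. We work on $t\ge0$; negative times are treated in the same way.

If $s=0$, put $q=r=4$ and
$$X=L^\infty_tL^2_x\cap L^4_{t,x},\qquad Z=L^4_{t,x},\qquad \mathcal N=L^{4/3}_{t,x}.$$

If $s>0$, fix $6\le r<\infty$ with $rs>2$, so that the Bessel potential space $H^{s,r}$ embeds in $L^\infty$. Define $q\in(2,3]$ by $\frac1q+\frac1r=\frac12$. Let $I_n=[n,n+1]$, and write $\ell^pL^mV$ for the space with norm $\|(\|w\|_{L^m(I_n;V)})_n\|_{\ell^p}$. Put

$$X=L^\infty_tH^s\cap L^q_tL^r_x\cap\ell^qL^2L^\infty,\qquad Z=L^{2q'}_tL^{2q}_x\cap\ell^{2q'}L^2L^\infty,$$
$$\mathcal N=\ell^{q'}L^1(H^s\cap H^{s,r'}).$$

Since $2q\le r$ and $2q'\ge q$, interpolation gives $X\subset Z\cap L^4_{t,x}$.

In both cases, multiplication by a function of $t$ bounded by $1$ does not increase any of these norms. Norms on subintervals are defined by extension by zero.

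**Lemma 6.** *Let $a,b\in\{\Gamma\}\cup\{\Gamma_0+\sigma:|\sigma|\le B\}$. Uniformly in $a,b$,*

$$\|U(a(t))f\|_X\lesssim\|f\|_{H^s},\qquad\Big\|\int_0^tU(a(t)-b(t'))G(t')\,dt'\Big\|_X\lesssim\|G\|_{\mathcal N}.\tag{6}$$

*Moreover,*

$$\|w_1\overline{w_2}w_3\|_{\mathcal N}\lesssim\sum_{\{i,j,k\}=\{1,2,3\}}\|w_i\|_Z\|w_j\|_Z\|w_k\|_X.\tag{7}$$

*Proof.* First let $s=0$. The image of Lebesgue measure under $\Gamma$ is the sum of the translates of $\mu$ by $n\bar\gamma$. It has bounded density, because $\mu$ has bounded density and compact support. So Lemma 5 gives (6), and Hölder's inequality gives (7).

Now let $s>0$. The fractional Leibniz rule bounds the $H^s\cap H^{s,r'}$ norm of the product by
$$\sum\|w_i\|_{L^{2q}\cap L^\infty}\|w_j\|_{L^{2q}\cap L^\infty}\|w_k\|_{H^s},$$
since $\frac1{r'}=\frac12+\frac2{2q}$. Hölder's inequality in $t$ and in $n$ gives (7).

For (6), we first prove

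$$\|U(a(t))f\|_{L^2(I_n;L^\infty)}\lesssim\|f\|_{H^s}.\tag{8}$$

For $s>1$ this is Sobolev embedding. For $0<s<1$, summing over dyadic frequencies gives
$$\|U(\tau)\langle\nabla\rangle^{-2s}\|_{L^1\to L^\infty}\lesssim\sum_{N\ge1}N^{-2s}\min(N^2,|\tau|^{-1})\lesssim|\tau|^{s-1}.$$
Convolution with $|\tau|^{s-1}$ maps the Lorentz space $L^{2/(1+s),2}$ to $L^{2/(1-s),2}$. So the $TT^*$ argument gives
$$\|U(\tau)f\|_{L^{2/(1-s),2}_\tau L^\infty_x}\lesssim\|f\|_{H^s}.$$
The image of $dt|_{I_n}$ under $a$ has a density $\psi$ that is uniformly bounded in $L^{1/s,\infty}$. For $a=\Gamma$ this is (H$_s$), and for the linear phases it is clear. Hölder's inequality in Lorentz spaces, applied to $\int\psi(\tau)\|U(\tau)f\|_\infty^2\,d\tau$, proves (8).

Let $Y_n=L^q(I_n;L^r)\cap L^2(I_n;L^\infty)$ and $Y_n'=L^{q'}(I_n;L^{r'})+L^2(I_n;L^1)$. By (8) and the inequality $\|g\|_r^q\le\|g\|_2^{q-2}\|g\|_\infty^2$, the operators
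$$T_n=1_{I_n}U(a(t))\langle\nabla\rangle^{-s}:L^2\to Y_n$$
are uniformly bounded.

If $t\in I_n$, $t'\in I_m$ and $|n-m|\ge n_0(\gamma)$, then $|a(t)-b(t')|\gtrsim|n-m|$. Hence

$$\|U(a(t)-b(t'))\|_{L^{r'}\to L^r}\lesssim|n-m|^{-2/q}.\tag{9}$$

As $\langle\nabla\rangle^{-s}$ maps $L^r$ to $L^r\cap L^\infty$, we obtain $\|T_nT_m^*\|_{Y_m'\to Y_n}\lesssim\langle n-m\rangle^{-2/q}$ for all $n,m$. This kernel maps $\ell^{q'}$ to $\ell^q$ by discrete HLS. The first bound in (6) follows by $TT^*$.

For the second, put $g_m=\|G\|_{L^1(I_m;H^s\cap H^{s,r'})}$. The part of the integral with $t'\in I_m$ has $Y_n$ norm $\lesssim\langle n-m\rangle^{-2/q}g_m$. For $|n-m|<n_0$ this follows from Minkowski's inequality and the bound on $T_n$. Otherwise it follows from (9). Similarly, expanding the square shows that the squared $H^s$ norm of the integral is $\lesssim\sum_{n,m}\langle n-m\rangle^{-2/q}g_ng_m$ at every time. Discrete HLS finishes the proof. ∎

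Define
$$\Phi_a(f,G)(t)=U(a(t))f-i\int_0^tU(a(t)-a(t'))G(t')\,dt'.$$
The next lemma replaces the interpolation argument of [3] and yields the sharp rate.

**Lemma 7.** $\ \|\Phi_\Gamma(f,G)-\Phi_{\Gamma_0}(f,G)\|_X\lesssim\|\Delta f\|_{H^s}+\|\Delta G\|_{\mathcal N}$.

*Proof.* Let $k(t,\sigma)=\operatorname{sgn}D(t)$ for $\sigma$ between $0$ and $D(t)$, and let $k(t,\sigma)=0$ otherwise. Then
$$V(t):=U(\Gamma(t))-U(\Gamma_0(t))=i\int_{-B}^Bk(t,\sigma)\,U(\Gamma_0(t)+\sigma)\Delta\,d\sigma,$$
and
$$U(\Gamma(t)-\Gamma(t'))-U(\Gamma_0(t)-\Gamma_0(t'))=V(t)U(-\Gamma(t'))+U(\Gamma_0(t))V(t')^*.$$
Use Minkowski's inequality in $\sigma$, the bound $|k|\le1$, and (6). ∎

## 3. Proof of Theorem 1

The scaling $w\mapsto\sqrt\varepsilon\,w(\varepsilon t,\sqrt\varepsilon x)$ reduces the theorem to the case $\varepsilon=1$. Write $\omega=\omega_s(\varphi,1)\le\delta\le1$. Constants may depend on $M,\gamma,s$.

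**Step 1: a smooth comparison solution.** Let $\hat\varphi_0=1_{|\xi|\le1}\hat\varphi$. Then
$$\|\varphi-\varphi_0\|_{H^s}+\|\Delta\varphi_0\|_{H^3}\lesssim\omega.$$
Let $v$ solve (2) with data $\varphi_0$. By (5) and Sobolev embedding,

$$\|v\|_X+\|v\|_{L^{2q'}_t(L^{2q}\cap L^\infty)}\lesssim1,\qquad\|\Delta v\|_{L^\infty_tH^3}\lesssim\omega.\tag{10}$$

We have $H^{3,r'}\subset H^s\cap H^{s,r'}$, and the Leibniz rule gives $\|\nabla^kF(v)\|_{r'}\lesssim\|v\|_{2q}^2\|\nabla^kv\|_2$. So on any interval $I$,

$$\|\Delta F(v)\|_{\mathcal N(I)}\lesssim\|\Delta F(v)\|_{L^{q'}(I;H^{3,r'})}\lesssim\|v\|_{L^{2q'}(I;L^{2q})}^2\,\omega\lesssim\omega.\tag{11}$$

**Step 2: the upper bound.** For $a\in\{\Gamma,\Gamma_0\}$ we solve $v+w=\Phi_a(\varphi,F(v+w))$. Since $v=\Phi_{\Gamma_0}(\varphi_0,F(v))$, this equation is

$$w=\rho_a+\Phi_a\big(0,F(v+w)-F(v)\big),\tag{12}$$

where
$$\rho_a=U(a(t))(\varphi-\varphi_0)+(\Phi_a-\Phi_{\Gamma_0})(\varphi_0,F(v)).$$
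By (6), Lemma 7 and (11), $\|\rho_a\|_X\lesssim\omega$.

Consider the real-linear operator $Kw=\Phi_a(0,2|v|^2w+v^2\bar w)$. By (6), (7) and (10),
$$\|K(1_Iw)\|_X\lesssim\|v\|_{Z(I)}\|w\|_{X(I)}.$$
Using (10), split $[0,\infty)$ into $O(1)$ intervals on each of which this operator norm is at most $1/2$. With respect to this splitting, $1-K$ is block lower triangular. Its blocks have norm $O(1)$, and its diagonal blocks have inverses of norm at most $2$. Hence $\|(1-K)^{-1}\|_{X\to X}\lesssim1$.

The remaining terms of $F(v+w)-F(v)$ are at least quadratic in $w$. By (7), they have Lipschitz constant $O(R)$ from $X$ to $\mathcal N$ on the ball of radius $R\le1$. For small $\delta$, the contraction principle gives a solution $w_a$ of (12) with $\|w_a\|_X\lesssim\omega$.

By uniqueness, $u^1=v+w_\Gamma$ and $u=v+w_{\Gamma_0}$. This proves global existence and (3). Since $F(u^1)\in\mathcal N$, (6) shows that $U(-\Gamma(t))u^1(t)$ converges in $H^s$ as $t\to\infty$, which is scattering.

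**Step 3: the lower bound.** Let $J=[0,1]$. By Gagliardo–Nirenberg and (10), $\|v(t)\|_p\lesssim\omega^{1/4}$ for $4\le p\le\infty$. Hence $\|v\|_{Z(J)}\lesssim\omega^{1/4}$, and (11) and (7) give
$$\|\Delta F(v)\|_{\mathcal N(J)}\lesssim\omega^{3/2},\qquad\|F(v+w_a)-F(v)\|_{\mathcal N(J)}\lesssim\omega^{5/4}.$$
Insert these bounds in (12), use Lemma 7, and subtract the two equations. We obtain

$$u^1(t)-u(t)=[U(\Gamma(t))-U(\Gamma_0(t))]\varphi+O_{H^s}(\omega^{5/4}),\qquad t\in J.\tag{13}$$

The squared $L^2(J;H^s)$ norm of the main term is $\int m(|\xi|^2)\langle\xi\rangle^{2s}|\hat\varphi|^2\,d\xi$, where
$$m(\lambda)=\int_0^1|e^{-i\lambda D(t)}-1|^2\,dt.$$

Suppose $\gamma$ is not a.e. constant. Then $D$ is continuous and nonconstant, so $m$ is continuous and positive on $(0,\infty)$. Also $m(\lambda)/\lambda^2\to\int_0^1D^2>0$ as $\lambda\to0$.

The set $E=\{t\in[0,1]:D'(t)\ne0\}$ has positive measure. By the area formula, the image of $1_E\,dt$ under $D$ is absolutely continuous. The Riemann–Lebesgue lemma then gives $\liminf_{\lambda\to\infty}m(\lambda)\ge2|E|$.

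Thus $m(\lambda)\gtrsim\min(1,\lambda^2)$, and the main term in (13) has norm $\gtrsim\omega$. After decreasing $\delta$, this proves (4). ∎

## 4. Proof of Proposition 2

Take $\varepsilon=1$. Let $g(x)=e^{-|x|^2}$ and $g_N(x)=Ng(Nx)$. The explicit Gaussian solution shows that

$$\|U(\tau)g_N\|_4^4\gtrsim N^2\qquad\text{for }|\tau|\le N^{-2}.\tag{14}$$

For Schwartz data we use the $H^2$ solutions. These exist locally for every $\gamma$, since $H^2$ is an algebra on which $U(\tau)$ is unitary.

(1) Let $f$ be Schwartz. For data $\lambda f$ with $\lambda\to0$, the two solutions equal $\lambda U(\Gamma(t))f+O(\lambda^3)$ and $\lambda U(\Gamma_0(t))f+O(\lambda^3)$ in $C([0,1];H^2)$. So (3) implies
$$\|U(\Gamma(t))f\|_{L^4([0,1]\times\mathbb R^2)}\lesssim\|f\|_2.$$
Take $f=U(-\tau_0)g_N$. By (14), $\mu([\tau_0-N^{-2},\tau_0+N^{-2}])\lesssim N^{-2}$ for all $\tau_0$ and $N$. This implies (H$_0$).

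(2) Suppose (3) holds. Take $\varphi=\lambda N^{1-s}g(Nx)$, where $\lambda>0$ is fixed and $\lambda\|g\|_{\dot H^s}\le\delta$. Then $\omega_s(\varphi,1)\le\delta$, and $\|\varphi\|_2\to0$ as $N\to\infty$. Write
$$u^1(t,x)=\lambda N^{1-s}W_N(\kappa t,Nx),\qquad\kappa=\lambda^2N^{2-2s}.$$
Then $i\partial_tW_N+\gamma_N\Delta W_N=F(W_N)$ and $W_N(0)=g$, with $\gamma_N(t)=N^2\kappa^{-1}\gamma(t/\kappa)$.

On any fixed interval $[0,T]$ we have $|\gamma_N|\lesssim_TN^{2-2(1-s)(k+1)}\to0$. Gronwall's inequality in $H^2$ gives $W_N(T)\to ge^{-iTg^2}$ in $H^2$.

By (3) and (5), $\|W_N(T)\|_{\dot H^s}=\lambda^{-1}\|u^1(T/\kappa)\|_{\dot H^s}$ is bounded independently of $N$ and $T$. Hence the family $ge^{-iTg^2}$ is bounded in $H^s$. But it has fixed modulus $g$ and tends weakly to $0$ as $T\to\infty$. This contradicts Rellich's theorem. ∎

## 5. Zero mean: proof of Theorem 3

Now $\Gamma_\varepsilon$ is $\varepsilon$-periodic, so there are no $\varepsilon$-uniform Strichartz estimates on a fixed time interval. We use them on single periods, and connect the periods by an almost conserved quantity.

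### 5.1. One period

In this subsection $\|\cdot\|$ denotes the norm of $L^4([0,\varepsilon]\times\mathbb R^2)$, and $\mathcal M=L^{4/3}_{t,x}+L^1_tL^2_x$ on the same set. Let $Lf=U(\Gamma_\varepsilon(t))f$ for $0\le t\le\varepsilon$.

Let $\psi\in L^\infty$ be the density of $\mu$. The image of $dt|_{[0,\varepsilon]}$ under $\Gamma_\varepsilon$ has density $\psi(\cdot/\varepsilon)$. So Lemma 5 applies on $[0,\varepsilon]$, uniformly in $\varepsilon$. In particular $\|L^*G\|_2\lesssim\|G\|_{\mathcal M}$.

**Lemma 8.** *There is $\eta=\eta(\gamma)>0$ with the following property. Let $f\in L^2$ and $z=Lf$, and suppose $\|z\|\le\eta$. Put $\kappa=\|F(z)\|_{\mathcal M}\le\|z\|^3$. Then the solution $y$ of (1) with data $f$ exists on $[0,\varepsilon]$, it conserves mass, and*

$$\|y-z\|\lesssim\kappa,\qquad\Big|\,\|L(y(\varepsilon))\|^4-\|z\|^4\Big|\lesssim\|z\|^2\kappa^2.$$

*Proof.* The usual contraction argument, based on Lemma 5, gives a mass-conserving solution with $\|y\|\le2\|z\|$. Moreover,
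$$\|y-z\|\lesssim\kappa+\|F(y)-F(z)\|_{L^{4/3}}\lesssim\kappa+\|z\|^2\|y-z\|.$$
So $\|y-z\|\lesssim\kappa$ for small $\eta$. Since $\Gamma_\varepsilon(\varepsilon)=0$,
$$d:=y(\varepsilon)-f=-iL^*F(y)=-iL^*F(z)+O_{L^2}(\|z\|^2\kappa).$$
In particular $\|Ld\|\lesssim\|d\|_2\lesssim\kappa$. Expanding the fourth power gives
$$\|z+Ld\|^4=\|z\|^4+4\operatorname{Re}\langle L^*F(z),d\rangle+O(\|z\|^2\kappa^2+\kappa^4).$$
The leading part of the middle term vanishes, because $\operatorname{Re}\langle h,-ih\rangle=0$. The rest of that term is $O(\|z\|^2\kappa^2)$, and so is $\kappa^4$. ∎

Conversely, Duhamel's formula shows that any solution $y$ on $[0,\varepsilon]$ satisfies

$$\|L(y(0))\|\le\|y\|+C\|y\|^3.\tag{15}$$

### 5.2. The relative energy

Fix $T>0$. From now on constants may depend on $\gamma,\varphi,T$. Put $w=u^\varepsilon-u$ and

$$\begin{aligned}R&=|u^\varepsilon|^4+3|u|^4-4\operatorname{Re}\big(u^\varepsilon\overline{F(u)}\big)\\&=(|u^\varepsilon|^2-|u|^2)^2+2|u|^2|w|^2.\end{aligned}\tag{16}$$

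From $|w|^2=(|u^\varepsilon|^2-|u|^2)-2\operatorname{Re}(\bar uw)$ we get

$$\tfrac14|w|^4\le R\lesssim|w|^4+|u|^2|w|^2.\tag{17}$$

Let $J_n=[n\varepsilon,(n+1)\varepsilon]$ and $H_*=\|\varphi\|_4^4$. Define

$$H_n=\frac1\varepsilon\|L(u^\varepsilon(n\varepsilon))\|^4,\qquad\tilde H_n=\frac1\varepsilon\int_{J_n}\!\int|u^\varepsilon|^4,$$
$$e_n=\frac1\varepsilon\int_{J_n}\!\int R,\qquad\Sigma_n=\varepsilon\sum_{0\le k<n}e_k.$$

Suppose $\varepsilon H_n\le\eta^4$, and apply Lemma 8 on $J_n$. Its first estimate gives

$$|\tilde H_n-H_n|\lesssim(\varepsilon H_n)^{1/2}H_n.\tag{18}$$

In particular $e_n\lesssim1+\tilde H_n\lesssim1+H_n$.

Next, $|F(z)|\lesssim|u|^3+|z-u|^3$. Place the first term in $L^1_tL^2_x$ and the second in $L^{4/3}_{t,x}$. By (17) and Lemma 8,
$$\kappa\lesssim\varepsilon\|\varphi\|_6^3+(\varepsilon e_n)^{3/4}+\kappa^3.$$
The last term can be absorbed for small $\eta$. The second estimate of Lemma 8 now gives the key inequality

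$$|H_{n+1}-H_n|\lesssim\varepsilon H_n^{1/2}\big(\varepsilon^{1/2}+e_n^{3/2}\big)\lesssim(1+H_n)\big(\varepsilon^{3/2}+\varepsilon e_n\big).\tag{19}$$

**Lemma 9.** *Suppose the $u^\varepsilon$ are uniformly bounded in $S([0,T_\varepsilon])$, with $T_\varepsilon\le T+1$. Then for $j=0,1$, uniformly in $0\le t\le T_\varepsilon$,*

$$\operatorname{Re}\int|\varphi|^{2j}u^\varepsilon(t)\overline{u(t)}\,dx=\int|\varphi|^{2j+2}dx+\int_0^t\!\!\int|\varphi|^{2j}\,\Theta\,dx\,dt'+o(1),\tag{20}$$

*where $\Theta=(|u^\varepsilon|^2-|u|^2)\operatorname{Im}(u^\varepsilon\bar u)$.*

*Proof.* Write $\langle f,g\rangle=\int f\bar g$. We claim that for each fixed $G\in C^1([0,T+1];L^2)\cap L^4_{t,x}$,
$$\langle u^\varepsilon(t),G(t)\rangle=\langle\varphi,G(0)\rangle+\int_0^t\big(\langle u^\varepsilon,\partial_tG\rangle-i\langle F(u^\varepsilon),G\rangle\big)\,dt'+o(1).$$
Every term is a bounded functional of $G$, uniformly in $\varepsilon$ and $t$. So it suffices to treat $P_{\le N}G$ for fixed $N$, where $P_{\le N}$ is a smooth frequency cutoff.

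By Duhamel's formula, the identity holds exactly if $G$ and $\partial_tG$ are replaced by $U(\Gamma_\varepsilon)G$ and $U(\Gamma_\varepsilon)\partial_tG$. Since $|\Gamma_\varepsilon|\le B\varepsilon$, we have
$$\|(U(\Gamma_\varepsilon)-1)P_{\le N}\|_{L^2\to L^2\cap L^4}=O_N(\varepsilon).$$
This proves the claim.

Now take $G=|\varphi|^{2j}u$, for which $\partial_tG=-i|\varphi|^2G$, and take real parts. This choice is allowed because $\varphi\in L^p$ for all $2\le p<\infty$. ∎

Since $|\operatorname{Im}(u^\varepsilon\bar u)|\le|u||w|$, (16) and (17) give $|\Theta|\le R$ and $|\Theta|\lesssim|\varphi|R^{3/4}$. By Young's inequality, for every $A\ge1$,

$$|\varphi|^2|\Theta|\lesssim A^2R+|\varphi|^{12}1_{|\varphi|>A}.\tag{21}$$

With $\alpha$ as in the definition of $\exp L^2$, the last term has integral $\lesssim e^{-\alpha A^2/2}$. These constants do not depend on $A$.

### 5.3. (a) implies (b)

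By (a), $H_0\to H_*$. Let $n_\varepsilon$ be the largest integer $n\le\lceil T/\varepsilon\rceil$ such that $u^\varepsilon$ exists on $[0,n\varepsilon]$ and $H_k\le H_*+1$ for all $k<n$.

For small $\varepsilon$, Lemma 8 applies on each of these periods. Thus $e_k\lesssim1$ for $k<n_\varepsilon$, and $u^\varepsilon$ is uniformly bounded in $S([0,n_\varepsilon\varepsilon])$. Summing (19) gives

$$H_n\le H_*+C\Sigma_n+o(1),\qquad n\le n_\varepsilon.\tag{22}$$

Integrate the first formula in (16) over $J_n\times\mathbb R^2$. Using (20) with $j=1$ and (21), we find for $n<n_\varepsilon$ that
$$e_n\le\tilde H_n-H_*+CA^2\Sigma_{n+1}+Ce^{-\alpha A^2/2}+o(1).$$
Now use (18), (22) and $\Sigma_{n+1}=\Sigma_n+O(\varepsilon)$. This gives
$$e_n\le C_0A^2\big(\Sigma_n+e^{-\alpha A^2/2}+o(1)\big),$$
where $C_0$ is independent of $A\ge1$ and the $o(1)$ is uniform in $n$. As $\Sigma_{n+1}=\Sigma_n+\varepsilon e_n$, the discrete Gronwall inequality gives

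$$\Sigma_n\le e^{C_0A^2(n-m)\varepsilon}\big(\Sigma_m+e^{-\alpha A^2/2}+o(1)\big),\qquad m\le n\le n_\varepsilon.\tag{23}$$

Put
$$h(t)=\limsup_{\varepsilon\to0}\Sigma_{\min(n_\varepsilon,\lceil t/\varepsilon\rceil)},\qquad\tau=\frac{\alpha}{4C_0}.$$
Then $h(0)=0$. If $h(t)=0$, then (23) gives $h(t+\tau)\le e^{-\alpha A^2/4}$ for every $A\ge1$, so $h(t+\tau)=0$. After finitely many steps we obtain $\Sigma_{n_\varepsilon}\to0$.

By (22), $H_{n_\varepsilon}\le H_*+1$ for small $\varepsilon$. Lemma 8 then extends the solution by one more period. So the maximality of $n_\varepsilon$ forces $n_\varepsilon=\lceil T/\varepsilon\rceil$.

By (17), $\|w\|^4_{L^4([0,T]\times\mathbb R^2)}\le4\Sigma_{n_\varepsilon}\to0$. By mass conservation and (20) with $j=0$,
$$\sup_{0\le t\le T}\|w(t)\|_2^2\le2\Sigma_{n_\varepsilon}+o(1)\to0.$$

For negative times, apply this argument to $\overline{u^\varepsilon(-t)}$. It solves (1) with map $\gamma(-t)$ and data $\bar\varphi$. Both (H$_0$) and (a) are preserved, by the periodicity of $\Gamma$.

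### 5.4. (c) implies (a)

Since (b) trivially implies (c), this is the last implication. Assume (c), and now let $n_\varepsilon=\lfloor T/\varepsilon\rfloor$. For $n<n_\varepsilon$,
$$\|u^\varepsilon\|_{L^4(J_n\times\mathbb R^2)}\le\|w\|_{L^4([0,T]\times\mathbb R^2)}+\varepsilon^{1/4}\|\varphi\|_4\to0.$$
By (15), $\max_{n<n_\varepsilon}\varepsilon H_n\to0$, so (18) and (19) apply. By (17) and Hölder's inequality, $\Sigma_{n_\varepsilon}\to0$. Therefore, uniformly in $n<n_\varepsilon$,
$$1+\tilde H_n=(1+o(1))(1+H_n)=(1+o(1))(1+H_0).$$
The average of $\tilde H_n$ over $n<n_\varepsilon$ tends to $H_*$ by (c). Hence $H_0\to H_*$.

On $[0,1]\times\mathbb R^2$, the functions $U(\varepsilon\Gamma(t))\varphi$ converge to $\varphi$ in $L^2$. We have just shown that their $L^4$ norms converge to that of $\varphi$. So they converge weakly in $L^4$, and then strongly by uniform convexity. This is (a). ∎

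## 6. Proof of Theorem 4

By Theorem 3, it suffices to decide when (a) holds. Let $P_N$ denote the smooth dyadic Littlewood–Paley projections.

**Sufficiency.** We show that (a) holds whenever $\varphi\in L^2\cap L^4$ and

$$c_N:=N^{1/3}\|P_N\varphi\|_2+N^{1/6}\|P_N\varphi\|_4\to0\qquad(N\to\infty).\tag{24}$$

For $\varphi\in H^{1/3}\cap L^\infty$, (24) follows from $\|P_N\varphi\|_4^2\lesssim\|P_N\varphi\|_2\|\varphi\|_\infty$. For $\varphi\in H^s\cap\exp L^2$ with $s>1/3$, interpolate instead between $L^2$ and $L^p$ with $p$ large.

Let $\Pi=[-B\varepsilon,B\varepsilon]\times\mathbb R^2$. By (H$_0$), it is enough to prove

$$\varepsilon^{-1/4}\|U(\tau)\varphi-\varphi\|_{L^4(\Pi)}\to0.\tag{25}$$

Let $N_0\in[\varepsilon^{-1/2},2\varepsilon^{-1/2})$ be dyadic. For $|\tau|\le B\varepsilon$, the kernel of $U(\tau)P_{\le N_0}$ has the form $N_0^2k(N_0x)$, where $\int k=1$ and $k$ lies in a fixed bounded set of Schwartz functions. So $U(\tau)P_{\le N_0}\varphi\to\varphi$ in $L^4_x$, uniformly in these $\tau$.

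For $N>N_0$, let $\tilde P_N$ be an enlarged projection with $\tilde P_NP_N=P_N$. We claim that

$$\|U(\tau)\tilde P_Nf\|_{L^4(\Pi)}\lesssim(\varepsilon N)^{1/2}\|f\|_4.\tag{26}$$

Put $\rho=C\varepsilon N$ with $C=C(B)$ large, so that $N\rho\ge1$. By nonstationary phase, the kernel of $U(\tau)\tilde P_N$ is $O(N^2(N|x|)^{-3})$ for $|x|\ge\rho$ and $|\tau|\le B\varepsilon$. This tail has $L^1$ norm $O(1)$.

Tile $\mathbb R^2$ by squares $\Omega$ of side $\rho$, and for $x\in\Omega$ split $f=f1_{3\Omega}+f1_{(3\Omega)^c}$. Apply the Strichartz estimate to the first part and the tail bound to the second. This gives
$$\|U(\tau)\tilde P_Nf\|_{L^4(\Pi)}^4\lesssim\sum_\Omega\|f\|_{L^2(3\Omega)}^4+\varepsilon\|f\|_4^4\lesssim(\rho^2+\varepsilon)\|f\|_4^4.$$
Since $\varepsilon\lesssim\rho^2$, (26) follows.

Combining (26) with the Strichartz estimate gives
$$\varepsilon^{-1/4}\|U(\tau)P_N\varphi\|_{L^4(\Pi)}\lesssim c_N\min\big\{\varepsilon^{1/4}N^{1/3},\ \varepsilon^{-1/4}N^{-1/3}\big\}.$$
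The sum over dyadic $N>N_0$ is $\lesssim\sup_{N>N_0}c_N$, which tends to $0$. This proves (25).

**Failure below $1/3$.** Let $0\le s<1/3$. The quantities
$$p_\varepsilon(f)=\Big(\int\psi(\tau)\|U(\varepsilon\tau)f\|_4^4\,d\tau\Big)^{1/4}$$
are continuous seminorms on the Banach space $H^s\cap C_0$. Condition (a) implies that $p_\varepsilon(\varphi)$ stays bounded as $\varepsilon\to0$.

Choose a Lebesgue point $\tau_0\ne0$ of $\psi$ with $\psi(\tau_0)>0$. With $g_N$ as in Section 4, put
$$N=\varepsilon^{-1/(1+s)},\qquad f_\varepsilon=\varepsilon N\,U(-\varepsilon\tau_0)g_N.$$
Then $\|f_\varepsilon\|_{H^s}\lesssim\varepsilon N^{1+s}=1$. The dispersive estimate gives $\|f_\varepsilon\|_\infty\lesssim N\|g_N\|_1\lesssim1$. Since $\varepsilon N^2\to\infty$, (14) gives

$$p_\varepsilon(f_\varepsilon)^4\gtrsim(\varepsilon N)^4N^2\int_{|\tau-\tau_0|\le1/(\varepsilon N^2)}\psi(\tau)\,d\tau\gtrsim\varepsilon^3N^4=\varepsilon^{(3s-1)/(1+s)}\to\infty.$$

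By the Banach–Steinhaus theorem, $\sup_kp_{1/k}(\varphi)=\infty$ for a residual set of $\varphi\in H^s\cap C_0$. These data belong to $\exp L^2$ and violate (a). By Theorem 3 they violate (c). ∎
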